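\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\eps}{\varepsilon}
\newcommand{\sur}{\operatorname{sur}}
\newcommand{\mad}{\operatorname{mad}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Recoloring of planar graphs from lists of size $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Feghali proved that any two $10$-colorings of a planar graph with $n$ vertices
are joined by $O(n)$ recolorings of single vertices, and conjectured that the same holds for lists
of size $10$. We prove the conjecture, with lists of size $8$ and at most $7n$ recolorings.
For lists of size $7$ we obtain a quadratic bound, as predicted for planar graphs by Cereceda's conjecture.
We also bound the size of the subgraph that can obstruct recoloring when a set of vertices is precolored,
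and deduce that with lists of size $8$, each vertex needs to be recolored only a bounded number of times.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. Given a list $L(v)$ of colors for each
vertex $v$ of a graph $G$, an {\em $L$-coloring} is a proper coloring in which every vertex receives a color from its list.
A {\em recoloring sequence} is a sequence of $L$-colorings in which each one is obtained from its predecessor by changing the
color of one vertex. These changes are the {\em steps} of the sequence, and their number is its {\em length}.
The sequence {\em joins} its first and last coloring. We write $n$ for the number of vertices of $G$,
$e(Z)$ for the number of edges with both ends in a set $Z\subseteq V(G)$, and $\mad(G)$ for the maximum of $2e(Z)/|Z|$
over non-empty sets $Z$.

Any two $k$-colorings of a $d$-degenerate graph are joined by a recoloring sequence when $k\ge d+2$
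(Dyer et al.~\cite{dyer}). Cereceda~\cite{cereceda} conjectured that length $O(n^2)$ is then enough,
and Bartier et al.~\cite{bartier} conjectured that length $O(n)$ is enough when $k\ge d+3$.
Bousquet and Perarnau~\cite{bp} proved a linear bound for $k\ge 2d+2$.
Planar graphs are $5$-degenerate, so for them the conjectures predict a quadratic bound with $7$ colors and
a linear bound with $8$ colors. The best bounds known to us are $O(n^6)$ for $7$ colors, by Bousquet and Heinrich~\cite{bh},
and $n(\log n)^{O(1)}$ for $8$ colors, by Feghali~\cite{feghali}. With more colors, Dvo\v{r}\'ak and Feghali~\cite{df}
proved the following.

\begin{theorem}\label{thm-df}
Any two $10$-colorings of a planar graph are joined by a recoloring sequence of length at most $8n$.
Any two $7$-colorings of a triangle-free planar graph are joined by one of length at most $7n$.
\end{theorem}

They conjectured that both statements remain true, with some linear bound, for lists of size $10$ and $7$, respectively.
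Cranston~\cite{cranston} confirmed the triangle-free case, in the stronger form that no vertex is recolored more than $30$ times.
Our main result settles the general case, in the same strong form and with two colors fewer.

\begin{theorem}\label{thm-planar}
There is a constant $C$ with the following property. Let $(g,k,c)$ be one of the triples
$$(3,8,7),\qquad (4,6,5),\qquad (5,5,11/2),\qquad (7,4,11).$$
Let $G$ be a planar graph of girth at least $g$, and let $L$ assign lists of size at least $k$ to its vertices.
Then any two $L$-colorings of $G$ are joined
\begin{itemize}
\item[(a)] by a recoloring sequence of length at most $cn$, and
\item[(b)] by a recoloring sequence in which each vertex is recolored at most $C$ times.
\end{itemize}
\end{theorem}

For girth $3$ and $4$, these are the numbers of colors predicted by the conjecture of Bartier et al.
With one color fewer we obtain the bound predicted by Cereceda.

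\begin{theorem}\label{thm-quad}
Let $(g,k)$ be one of $(3,7)$, $(4,5)$ and $(6,4)$. If $G$ is a planar graph of girth at least $g$ and $L$ assigns lists
of size at least $k$, then any two $L$-colorings of $G$ are joined by a recoloring sequence of length at most $n^2+n$.
\end{theorem}

Let $G$ be a $d$-regular graph with $d\ge 1$. Give its vertices distinct colors, and let $L(v)$ consist of the $d+1$ colors on $v$ and
its neighbors. No step can be made from this coloring, although a greedy argument shows that other $L$-colorings exist.
The icosahedron, the cube, the dodecahedron and long cycles thus show that the list sizes cannot be lowered in
Theorem~\ref{thm-quad}, nor in the last two cases of Theorem~\ref{thm-planar}.

We derive these results from a statement that permits short lists, provided that they are not too concentrated.
The {\em surplus} of a set $Z\subseteq V(G)$ is
$$\sur(Z)=\sum_{v\in Z}(|L(v)|-1)-2e(Z).$$
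For $\eps>0$, we call $L$ {\em $\eps$-ample} if $\sur(Z)\ge\eps|Z|$ for every $Z\subseteq V(G)$.

\begin{theorem}\label{thm-total}
Let $G$ be a graph, let $L$ assign lists of size at most $k$, and let $\alpha$ and $\beta$ be $L$-colorings of $G$.
\begin{itemize}
\item[(a)] If $L$ is $\eps$-ample, then $\alpha$ and $\beta$ are joined by a recoloring sequence of length at most
$\bigl(1+\frac{k-2}{\eps}\bigr)n$.
\item[(b)] If $\sur(Z)\ge c>0$ for every non-empty $Z\subseteq V(G)$, then $\alpha$ and $\beta$ are joined by a recoloring sequence
of length at most $n+\frac{k-2}{c}n^2$.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec-total}. A long list can always be replaced by a sublist that contains
$\alpha(v)$ and $\beta(v)$, so we have the following consequence.

\begin{corollary}\label{cor-mad}
If $\mad(G)<k-1$ and all lists have size at least $k$, then any two $L$-colorings of $G$ are joined by a recoloring sequence
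of length at most $\bigl(1+\frac{k-2}{k-1-\mad(G)}\bigr)n$.
\end{corollary}

When $k$ is fixed and $\mad(G)$ is bounded away from $k-1$, Bousquet and Perarnau~\cite{bp} gave a polynomial bound and
Feghali~\cite{feghali} improved it to $n(\log n)^{O(1)}$. The assumption of the corollary cannot be weakened to $\mad(G)\le k-1$,
because of the regular graphs above. For a path and three colors the corollary gives $O(n^2)$, which is the right order~\cite{bonamy}.

Our notion of a skeleton comes from the work of Dvo\v{r}\'ak and Kawarabayashi~\cite{dk} on $3$-list-coloring of plane graphs of girth $5$.
They first strengthened a theorem of Thomassen so that it tolerates more vertices with short lists. Then, by an induction
that tracks a weight in place of the number of vertices, they showed that the {\em skeleton} of a precolored face (a subgraph that
decides which precolorings extend) has size linear in the length of the face. We do not use their theorems,
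but we carry this notion over to recoloring. In Section~\ref{sec-skel} we prove the counterpart of their linear bound.
A recoloring sequence of $G$ {\em extends} a recoloring sequence $\sigma$ of $G[S]$ if its steps at the vertices of $S$ are exactly the steps
of $\sigma$, in the same order.

\begin{theorem}\label{thm-skel}
Let $L$ be an $\eps$-ample assignment of lists of size at most $k$ to a graph $G$. Every set $X\subseteq V(G)$ is contained
in a set $S\subseteq V(G)$ with $|S|\le 2k|X|/\eps$ and the following property. If $\alpha$ and $\beta$ are $L$-colorings of $G$, then every recoloring
sequence of $G[S]$ that joins their restrictions extends to one that joins $\alpha$ and $\beta$.
\end{theorem}

In particular, $G[S]$ decides whether two colorings can be joined without recoloring $X$.
Moreover, the vertices outside $S$ can be made to change their colors less often than those of $S$. We use this in Section~\ref{sec-bounded} to prove
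the following.

\begin{theorem}\label{thm-bounded}
For all positive integers $h$ and $k$ and every $\eps>0$, there is a constant $C$ as follows. If $G$ has no $K_h$-minor and $L$ is an
$\eps$-ample assignment of lists of size at most $k$, then any two $L$-colorings of $G$ are joined by a recoloring sequence
in which each vertex is recolored at most $C$ times.
\end{theorem}

\section{Proof of Theorem~\ref{thm-total}}\label{sec-total}

With the later sections in mind, we work in a more general setting. We control only a set $Y\subseteq V(G)$,
and the remaining vertices follow a given recoloring sequence. The basic tool is the look-ahead argument
of Bousquet and Perarnau~\cite{bp}, in the form used by Cranston~\cite{cranston}.

\begin{lemma}\label{lemma-look}
Let $v$ be a vertex of $G$ with $s=|L(v)|-1-\deg(v)\ge 1$, and let $\alpha$ be an $L$-coloring of $G$. Let $\sigma$ be a recoloring sequence of $G-v$
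that starts with the restriction of $\alpha$ and has $t$ steps at neighbors of $v$. Then $\sigma$ extends to a recoloring sequence of $G$
that starts with $\alpha$ and recolors $v$ at most $\lceil t/s\rceil$ times. With at most one more step, it can be made to end with any given
$L$-coloring of $G$ that agrees with the last coloring of $\sigma$.
\end{lemma}
\begin{proof}
Divide the $t$ steps into $\lceil t/s\rceil$ consecutive groups of at most $s$ steps. Immediately before each group, give $v$ a color that does not
appear on its neighbors and is not assigned by any step of the group. At most $\deg(v)+s<|L(v)|$ colors are excluded, so this is possible.
The last claim is clear.
\end{proof}

For $Z\subseteq Y$, let $b(Z)$ be the number of edges between $Z$ and $V(G)\setminus Y$, and let $b(v)=b(\{v\})$.
Consider a linear ordering of $Y$. For $v\in Y$, let $N^-(v)$ and $N^+(v)$ be the sets of neighbors of $v$ in $Y$ that come before
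and after $v$, respectively. Let
$$s(v)=|L(v)|-1-b(v)-|N^+(v)|.$$
The ordering is {\em admissible} if $s(v)\ge 1$ for every $v\in Y$. We write $r(u)$ for the number of times a vertex $u$ is recolored
in the sequence under consideration.

\begin{lemma}\label{lemma-order}
Fix an admissible ordering of $Y$ and an $L$-coloring $\alpha$ of $G$. Every recoloring sequence $\sigma$ of $G-Y$ that starts with
the restriction of $\alpha$ extends to a recoloring sequence of $G$ that starts with $\alpha$ and satisfies
\begin{equation}\label{eq-rate}
s(v)r(v)\le \sum_{u\in N^+(v)}r(u)+\sum_{x\in N(v)\setminus Y}r(x)+2s(v)-1
\end{equation}
for all $v\in Y$. We may also require it to end with any given $L$-coloring of $G$ that agrees with the last coloring of $\sigma$.
\end{lemma}
\begin{proof}
Add the vertices of $Y$ to $G-Y$ from the last one to the first one, applying Lemma~\ref{lemma-look} each time.
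When $v$ is added, its degree is $b(v)+|N^+(v)|$, and later additions do not change $r(v)$. Finally, note that
$s(\lceil t/s\rceil+1)\le t+2s-1$.
\end{proof}

For an arbitrary admissible ordering, the bounds (\ref{eq-rate}) may grow exponentially. To choose a good ordering, we give
the vertices weights, and each vertex placed in the ordering passes a share $z(v)$ of its weight to each of its remaining neighbors.
The point of the next lemma is that the shares can be made non-decreasing.
We write $w(Y)=\sum_{v\in Y}w(v)$.

\begin{lemma}\label{lemma-greedy}
Suppose that $\sur(Z)>b(Z)$ for every non-empty $Z\subseteq Y$. For every $w:Y\to[0,\infty)$, there exist an admissible ordering
of $Y$ and a function $z:Y\to[0,\infty)$ such that
\begin{equation}\label{eq-share}
s(v)z(v)=w(v)+\sum_{u\in N^-(v)}z(u)\qquad\mbox{for all $v\in Y$,}
\end{equation}
and the sets $Z_t=\{v\in Y:z(v)>t\}$ satisfy
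\begin{equation}\label{eq-level}
\int_0^\infty\bigl(\sur(Z_t)-b(Z_t)\bigr)\,dt=w(Y).
\end{equation}
\end{lemma}
\begin{proof}
We build the ordering from its beginning. Let $Z\neq\emptyset$ be the set of vertices of $Y$ that have not been placed yet. For $u\in Z$, let
$$s_Z(u)=|L(u)|-1-b(u)-\deg_{G[Z]}(u),\qquad
\mu_Z(u)=w(u)+\sum_{y\in N(u)\cap (Y\setminus Z)}z(y).$$
The numbers $s_Z(u)$ are integers, and their sum is $\sur(Z)-b(Z)>0$. Hence some of them are at least $1$. Among the vertices
$v\in Z$ with $s_Z(v)\ge 1$, choose one that minimizes $\mu_Z(v)/s_Z(v)$. Place $v$ next, and let $z(v)$ be this ratio.
Then $s(v)=s_Z(v)$, so the resulting ordering is admissible and (\ref{eq-share}) holds.

At the moment when $v$ is chosen, we have
$$\mu_Z(u)\ge z(v)s_Z(u)\qquad\mbox{for all $u\in Z$.}$$
This follows from the choice of $v$ if $s_Z(u)\ge 1$, and it is trivial otherwise. When $v$ is removed from $Z$, both sides increase by $z(v)$
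if $u$ is adjacent to $v$, and neither side changes if it is not. The inequality therefore remains valid, and the next vertex to be placed has
ratio at least $z(v)$. Thus $z$ is non-decreasing along the ordering.

Add $|N^+(v)|z(v)$ to both sides of (\ref{eq-share}). By the monotonicity of $z$, we obtain
$$(|L(v)|-1-b(v))z(v)=w(v)+\sum_{u\in N(v)\cap Y}\min(z(u),z(v)).$$
Summing over $v\in Y$ gives
$$w(Y)=\sum_{v\in Y}(|L(v)|-1-b(v))z(v)-2\sum_{uv\in E(G[Y])}\min(z(u),z(v)).$$
For $t\ge 0$, a vertex $v$ lies in $Z_t$ exactly when $t<z(v)$, and an edge $uv$ lies in $G[Z_t]$ exactly when $t<\min(z(u),z(v))$.
Hence the right-hand side equals the integral in (\ref{eq-level}).
\end{proof}

The passage to level sets in the last step is familiar from Charikar's analysis of the linear program for the densest subgraph~\cite{charikar}.
We also note that by (\ref{eq-share}) and a change of the order of summation, every function $f:Y\to\mathbb{R}$ satisfies
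\begin{equation}\label{eq-dual}
\sum_{v\in Y}w(v)f(v)=\sum_{v\in Y}z(v)\Bigl(s(v)f(v)-\sum_{u\in N^+(v)}f(u)\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-total}]
In both cases, every non-empty set has positive surplus. Apply Lemma~\ref{lemma-greedy} with $Y=V(G)$ and $w(v)=1$ for all $v$;
here $b$ is identically zero. Lemma~\ref{lemma-order}, applied to the trivial sequence of the empty graph, gives a sequence that joins $\alpha$ and $\beta$.
By (\ref{eq-dual}) and (\ref{eq-rate}), its length is
$$\sum_v r(v)\le\sum_v (2s(v)-1)z(v).$$
Summing (\ref{eq-share}) gives $\sum_v s(v)z(v)=n+\sum_v|N^+(v)|z(v)$. As $s(v)+|N^+(v)|=|L(v)|-1$, we get
$2\sum_v s(v)z(v)=n+\sum_v(|L(v)|-1)z(v)$, and thus
$$\sum_v r(v)\le n+(k-2)\sum_v z(v).$$
In case (a), equation (\ref{eq-level}) gives $n\ge\eps\int_0^\infty|Z_t|\,dt=\eps\sum_v z(v)$.
In case (b), it gives $n\ge c\max_v z(v)$, and hence $\sum_v z(v)\le n^2/c$.
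\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-planar}(a) and~\ref{thm-quad}]
We can assume that all lists have size exactly $k$. Let $Z$ be a non-empty set of vertices. If $G[Z]$ is a forest, then $e(Z)\le|Z|-1$.
Otherwise, $e(Z)\le\frac{g}{g-2}(|Z|-2)$ by Euler's formula. In either case,
\begin{equation}\label{eq-euler}
\sur(Z)\ge\Bigl(k-1-\frac{2g}{g-2}\Bigr)|Z|+\frac{2g}{g-2}.
\end{equation}
In the four cases of Theorem~\ref{thm-planar}, it follows that $L$ is $\eps$-ample with $\eps=1$, $1$, $2/3$ and $1/5$, respectively,
and Theorem~\ref{thm-total}(a) gives the stated values of $c$. In the cases of Theorem~\ref{thm-quad}, inequality (\ref{eq-euler}) reads $\sur(Z)\ge k-1$,
and Theorem~\ref{thm-total}(b) applies.
\end{proof}

\section{Skeletons}\label{sec-skel}

For $\eta>0$, a set $Y\subseteq V(G)$ is {\em $\eta$-loose} if
$$\sur(Z)\ge 2b(Z)+\eta|Z|\qquad\mbox{for all $Z\subseteq Y$.}$$
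Such a set satisfies the assumption of Lemma~\ref{lemma-greedy}. Each edge leaving $Y$ is counted twice here:
once because its outer end blocks a color, and once because that color may change.

\begin{lemma}\label{lemma-skel}
Let $L$ be an $\eps$-ample assignment of lists of size at most $k$ to $G$. Every set $X\subseteq V(G)$ is contained in a set $S\subseteq V(G)$ such that
$|S|\le 2k|X|/\eps$ and $V(G)\setminus S$ is $(\eps/2)$-loose.
\end{lemma}
\begin{proof}
Let $\eta=\eps/2$, and choose $S\supseteq X$ so that $\sur(S)-\eta|S|$ is minimum. Since $L$ is $2\eta$-ample,
$$\eta|S|\le\sur(S)-\eta|S|\le\sur(X)-\eta|X|\le k|X|.$$
Let $Y=V(G)\setminus S$. For $Z\subseteq Y$, we have $\sur(S\cup Z)=\sur(S)+\sur(Z)-2b(Z)$.
The choice of $S$ then implies $\sur(Z)-2b(Z)-\eta|Z|\ge 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-skel}]
Take $S$ from Lemma~\ref{lemma-skel}. By Lemma~\ref{lemma-greedy}, the set $V(G)\setminus S$ has an admissible ordering,
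and the claim follows from Lemma~\ref{lemma-order}.
\end{proof}

For planar graphs with lists of size $8$, we obtain $|S|\le 16|X|$. No linear bound holds with $7$ colors.
To see this, let $G$ be a hexagonal piece of radius $R$ of the triangular lattice, where $(x,y)$ is adjacent to $(x\pm1,y)$, $(x,y\pm1)$, $(x+1,y-1)$
and $(x-1,y+1)$. Let $X$ be the vertex set of its outer cycle, and let $\alpha(x,y)=(x+3y)\bmod 7$.
Every vertex outside $X$ sees each of the six other colors exactly once, so it cannot be recolored. If $S\supseteq X$ has size $O(R)$ and $R$ is large,
then some edge has both ends outside $S$. Exchanging the colors of these ends gives a proper coloring that agrees with $\alpha$ on $S$,
but cannot be reached from $\alpha$ without recoloring $S$.

\section{Bounded number of recolorings of each vertex}\label{sec-bounded}

In this section, we prove Theorem~\ref{thm-bounded}. We first show that small loose sets are reducible for it.
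One ordering of such a set controls only a weighted average of the numbers $r(v)$, so we alternate among several
orderings in the course of the sequence.

Let $Y$ be a non-empty $\eta$-loose set of at most $N$ vertices, suppose that all lists have size at most $k$, and let $\gamma=\eta/k$.
Let $B$ be the set of vertices outside $Y$ that have a neighbor in $Y$. Note that $|B|\le b(Y)\le\sur(Y)\le kN$.

For an admissible ordering $\pi$ of $Y$, define numbers $a_\pi(v,x)$ for $v\in Y$ and $x\in B$, from the last vertex of $\pi$ to the first one, by
$$s(v)a_\pi(v,x)=A(v,x)+\sum_{u\in N^+(v)}a_\pi(u,x),$$
where $A(v,x)=1$ if $vx$ is an edge and $A(v,x)=0$ otherwise. Let $p_\pi(v)=\sum_{x\in B}a_\pi(v,x)$.

Suppose that $v$ is the $j$-th vertex from the end of $\pi$. Since $s\ge 1$, induction on $j$ shows that $0\le a_\pi(v,x)\le 2^{j-1}$,
and that (\ref{eq-rate}) implies $r(v)\le\sum_{x\in B}a_\pi(v,x)r(x)+2^j$. Thus the extension given by Lemma~\ref{lemma-order} satisfies
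\begin{equation}\label{eq-affine}
r(v)\le\sum_{x\in B}a_\pi(v,x)r(x)+2^N\qquad\mbox{for all $v\in Y$.}
\end{equation}

\begin{lemma}\label{lemma-minimax}
There is a probability distribution on the admissible orderings $\pi$ of $Y$ such that $\mathbb{E}[p_\pi(v)]\le 1-\gamma$ for every $v\in Y$.
\end{lemma}
\begin{proof}
By the minimax theorem, it is enough to find, for each $w:Y\to[0,\infty)$ with $w(Y)=1$, an admissible ordering $\pi$ such that
$\sum_{v\in Y}w(v)p_\pi(v)\le 1-\gamma$. Take $\pi$ and $z$ from Lemma~\ref{lemma-greedy}. By the definition of $p_\pi$, we have
$s(v)p_\pi(v)-\sum_{u\in N^+(v)}p_\pi(u)=b(v)$. Hence (\ref{eq-dual}) gives
$$\sum_{v\in Y}w(v)p_\pi(v)=\sum_{v\in Y}b(v)z(v).$$
Since $Y$ is $\eta$-loose, (\ref{eq-level}) implies
$$1\ge\int_0^\infty\bigl(b(Z_t)+\eta|Z_t|\bigr)\,dt=\sum_{v\in Y}b(v)z(v)+\eta\sum_{v\in Y}z(v).$$
Finally, $z(v)\ge w(v)/k$ by (\ref{eq-share}), and so the last term is at least $\gamma$.
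\end{proof}

\begin{lemma}\label{lemma-red}
Let $M>4kN^24^N/\gamma^2$ be an integer, and let $\alpha$ and $\beta$ be $L$-colorings of $G$. Suppose that their restrictions to $G-Y$ are joined by
a recoloring sequence $\sigma$ that recolors each vertex at most $M^2$ times. Then $\sigma$ extends to a sequence that joins $\alpha$ and $\beta$
and recolors each vertex at most $M^2$ times.
\end{lemma}
\begin{proof}
The sequence $\sigma$ has at most $kNM^2$ steps at vertices of $B$. Cut it into $q=kNM$ consecutive blocks, some of them possibly empty, so that each block has
at most $M$ such steps. Let $r_i(x)$ be the number of steps at $x$ in the $i$-th block.

Choose orderings $\pi_1,\ldots,\pi_q$ independently from the distribution of Lemma~\ref{lemma-minimax}.
Extend the blocks one after another by Lemma~\ref{lemma-order}, using $\pi_i$ for the $i$-th block. The first extension starts with $\alpha$, each further one
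starts where the previous one ended, and the last one is required to end with $\beta$. By (\ref{eq-affine}), each $v\in Y$ is recolored at most
$T(v)+q2^N$ times in total, where
$$T(v)=\sum_{i=1}^q\sum_{x\in B}a_{\pi_i}(v,x)r_i(x).$$
The numbers $r_i(x)$ are not random, and $\sum_i r_i(x)\le M^2$ for each $x\in B$. Therefore $\mathbb{E}[T(v)]\le(1-\gamma)M^2$.
The $q$ terms of the outer sum are independent and lie between $0$ and $2^NM$, so the variance of $T(v)$ is at most $kN4^NM^3$.
By Chebyshev's inequality,
$$\Pr\bigl[T(v)>(1-\gamma/2)M^2\bigr]\le\frac{4kN4^N}{\gamma^2M}<\frac1N.$$
Consequently, the orderings can be chosen so that $T(v)\le(1-\gamma/2)M^2$ for all $v\in Y$.
Since $\gamma\le 1$, the choice of $M$ also ensures that $q2^N=kN2^NM\le\gamma M^2/2$. Hence $r(v)\le M^2$ for all $v\in Y$.
\end{proof}

It remains to find a small loose set. The idea of combining a linear bound on skeletons with separators to obtain reducible
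subgraphs of bounded size is due to Postle~\cite{postle}. We use the following standard consequence of the separator theorems of
Lipton and Tarjan~\cite{lt} for planar graphs and of Alon, Seymour and Thomas~\cite{ast} in general.

\begin{theorem}\label{thm-sep}
For every $h$ and every $\delta>0$, there is an integer $N$ such that every $K_h$-minor-free graph $G$ has a set $X$ of at most $\delta|V(G)|$ vertices
for which each component of $G-X$ has at most $N$ vertices.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-bounded}]
Let $N$ be given by Theorem~\ref{thm-sep} for $\delta=\eps/(4k)$. Let $\eta=\eps/2$, choose $M$ as in Lemma~\ref{lemma-red},
and let $C=M^2$. These numbers depend only on $h$, $k$ and $\eps$. We use induction on $n$, the case $n=0$ being trivial.

Take $X$ from Theorem~\ref{thm-sep} and $S\supseteq X$ from Lemma~\ref{lemma-skel}. Then $|S|\le n/2$, so $G-S$ has a component;
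let $Y$ be its vertex set. As $X\subseteq S$, we have $|Y|\le N$. All edges leaving $Y$ end in $S$, and thus $Y$ is $\eta$-loose.
The graph $G-Y$ has no $K_h$-minor, and the restriction of $L$ to it is $\eps$-ample. By the induction hypothesis, the restrictions of the two given colorings to $G-Y$
are joined by a sequence that recolors each vertex at most $C$ times. Lemma~\ref{lemma-red} extends it to the required sequence for $G$.
\end{proof}

Planar graphs have no $K_5$-minor. Therefore, Theorem~\ref{thm-planar}(b) follows from Theorem~\ref{thm-bounded} and (\ref{eq-euler}),
after the lists are shortened to size exactly $k$.

\section{Concluding remarks}

As in Thomassen-type theorems, the lists on the outer face may be shorter. Let $G$ be a plane graph with lists of size $6$ on the outer face and $8$ elsewhere.
If $Z_0$ is the part of a set $Z$ that lies on the outer face, then adding to $G[Z]$ a vertex adjacent to all of $Z_0$ shows that $e(Z)+|Z_0|\le 3|Z|$.
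Hence the assignment is $1$-ample, and both conclusions of Theorem~\ref{thm-planar} hold, with $c=7$.
In the setting of the conjecture of Dvo\v{r}\'ak and Feghali, that is, for lists of size $10$, Corollary~\ref{cor-mad} gives length at most $11n/3$.

We do not know whether the quadratic bounds of Theorem~\ref{thm-quad} can be made linear.
The example at the end of Section~\ref{sec-skel} shows that for $7$ colors, this cannot be done with skeletons of linear size.
Our results also leave the conjectures of Cereceda and of Bartier et al.\ open for general $d$-degenerate graphs, whose maximum average degree
can be close to $2d$.

The constant in Theorem~\ref{thm-bounded} is very large, and we have not tried to improve it. The excluded minor is used only through
Theorem~\ref{thm-sep}, and it would be interesting to decide whether this assumption can be dropped.

\end{document}
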